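\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\title{Degenerations of minimal models in smooth families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
We ask which singular fibers of a family of minimal models can be made smooth, if birational changes of all the fibers are allowed. The question comes from Viehweg hyperbolicity, one of the motivations of Wei's work on logarithmic Hodge modules \cite{Wei17}. (For the multi-indexed filtrations considered there, see now \cite{DY26}.) The theorems of \cite{VZ01} and \cite{PS17} give positivity of $K+D$ on the base, for any boundary $D$ outside of which the family has some smooth birational model. So one would like to know which degenerations have to be counted in $D$.

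For surfaces, the Du Val degenerations disappear after a base change, by the simultaneous resolution of Atiyah and Brieskorn \cite{Ati58,Bri68}. In higher dimensions, the closest results known to us are negative ones, due to Friedman \cite{Fri86}, Voisin \cite{Voi90} and Wang \cite{Wan98}. They concern fillings that leave the general fiber unchanged. Allowing it to change gives a different answer. We work over $\C$, and $\Delta$ denotes a small disc with coordinate $t$.

\begin{definition}
A \emph{terminal family} is a flat morphism $f:\X\to C$ to a smooth curve (or to $\Delta$), such that $K_\X$ is $\Q$-Cartier and every fiber $X_t$ has terminal singularities. A \emph{simultaneous resolution} is a projective birational morphism $\pi:Y\to\X$ such that $f\circ\pi$ is smooth. We put no restriction on what $\pi$ does over the smooth locus of $f$. If $f$ is projective, a \emph{smooth model} is a smooth projective morphism $Y\to C$ that is birational to $\X$ over $C$.
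\end{definition}

Our first result limits the singularities that can appear from a smooth general fiber.

\begin{theorem}\label{T:codim}
Let $\X\to C$ be a terminal family with smooth general fiber. If it has a simultaneous resolution, then the singular locus of every fiber has codimension at least $4$. In particular, no smoothing of a singular terminal threefold point has a simultaneous resolution, after any base change.
\end{theorem}

The bound is optimal, and its optimality has a global consequence.

\begin{theorem}\label{T:four}
For every $n\geq 4$, there is a smooth projective family of $n$-folds of general type $Y\to C$, and a point $0\in C$, with the following properties.\\
(1) For $t\neq 0$, $Y_t$ is a blow-up of a manifold with ample canonical bundle.\\
(2) $Y_0$ has a unique minimal model, and this model is singular in codimension $4$.\\
Hence, the existence of a smooth minimal model is not invariant under smooth projective deformations.
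\end{theorem}

In dimension three, the natural general fiber is an orbifold, since every terminal point deforms to quotient singularities \cite[6.4]{Rei87}. Here we find an analogue of Brieskorn's theorem. Following Kawamata \cite{Kaw92}, we call a threefold singularity \emph{moderate} if it has the form
\begin{equation}\label{E:moderate}
\{xy+z^r+w^k=0\}/\mu_r(a,r-a,1,0),
\end{equation}
where $r\geq2$, $k\geq 1$, $0<a<r$ and $\gcd(a,r)=1$. For $k=1$, these are the terminal quotient singularities. In general, (\ref{E:moderate}) is a collision of $k$ of them.

\begin{theorem}\label{T:moderate}
Let $\X\to C$ be a projective terminal family of threefolds. Assume that all singular points of all fibers are moderate, and that the general fiber has only quotient singularities. Then $\X$ has a simultaneous resolution after any finite base change that makes the singular points of the generic fiber rational over the base.
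\end{theorem}

For Lefschetz degenerations of canonical models we get a complete answer. It covers arbitrary birational maps, including those that involve flips.

\begin{theorem}\label{T:Lefschetz}
Let $\X\to C$ be a projective terminal family of threefolds, with $K_\X$ relatively ample, whose general fiber has only quotient singularities. Assume that the index-one cover of each point of $X_0$ is smooth or an ordinary double point. Then the following are equivalent, where $C$ may be shrunk around $0$.\\
(1) $\X$ has a smooth model after a finite base change.\\
(2) $\X$ has a simultaneous resolution after a finite base change.\\
(3) $X_0$ has no singular point of index one.
\end{theorem}

Two applications follow. The first sharpens the theorem of Viehweg and Zuo for threefolds: a moderate fiber counts only with an orbifold weight.

\begin{coro}\label{C:VZ}
Let $\X\to C$ be a projective morphism to a smooth projective curve of genus $g$, which satisfies the assumptions of Theorem \ref{T:moderate} outside a finite set $S\subset C$. Assume that the general fiber is of general type, and that the family is not birationally isotrivial. For $p\notin S$, let $e_p$ be the order of the permutation of the singular points of a nearby fiber induced by a loop around $p$. Then
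$$2g-2+\#S+\sum_{p\notin S}\left(1-\frac{1}{e_p}\right)>0.$$
\end{coro}

The second concerns Kodaira dimension zero. For a smooth family of manifolds with torsion canonical bundle, the canonical covers locally form a smooth family, and hyperbolicity can be read from their period map. For non-minimal fibers, this period map need not extend over the smooth locus.

\begin{coro}\label{C:monodromy}
There is a smooth projective family $Y\to\Delta$ of threefolds of Kodaira dimension zero with the following property. For $t\neq0$, the canonical cover $V_t$ of a minimal model of $Y_t$ is a smooth Calabi--Yau threefold, and the monodromy on $H^3(V_t,\Q)$ around $t=0$ has infinite order.
\end{coro}

These results fall short of a general criterion for the existence of smooth models, even for threefolds. We do not know whether Theorem \ref{T:codim} holds for smooth models in place of simultaneous resolutions, nor whether the converse of Theorem \ref{T:moderate} holds beyond the case of Theorem \ref{T:Lefschetz}.

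Section 2 lists the results that we use. Theorem \ref{T:codim} is proved in Section 3, by comparing exceptional divisors on the special and the general fiber. Sections 4 and 5 contain the constructions for Theorems \ref{T:four} and \ref{T:moderate}. In Section 6, we follow vanishing cycles through the minimal model program to prove Theorem \ref{T:Lefschetz}. The corollaries are proved in Section 7.

\section{Preliminaries}
We use the terminology of \cite{KM98}. In particular, $a(E,X)$ and $a(E,X,B)$ denote discrepancies. The total space of a terminal family has canonical singularities \cite{Kaw99}, hence it is Cohen--Macaulay with rational singularities. We need the following facts about a terminal threefold point $(X_0,p)$ of index $r$.

\smallskip
(T1) It is a quotient $\{F=0\}/\mu_r$, where $\{F=0\}\subset\C^4$ is smooth outside the origin, and the diagonal action is free on $\{F=0\}\setminus\{0\}$. If $r>1$, the presentation can be chosen so that a non-trivial element of $\mu_r$ fixes a coordinate axis. If $r>1$ and $\{F=0\}$ is an ordinary double point, then $p$ is of the form (\ref{E:moderate}) with $r=k=2$. These statements are read off from Mori's classification \cite{Mor85}, \cite[6.1]{Rei87}.

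(T2) Near $p$, a terminal family with special fiber $X_0$ is $\{F_t=0\}/\mu_r$, for an equivariant deformation $F_t$ of $F$; see \cite[\S6]{Ste88}.

(T3) If $r=1$ and $p$ is singular, there is a divisor $A$ over $X_0$ with center $p$ and $a(A,X_0)=1$ \cite{Mar96}.

(T4) The point $p$ is a quotient singularity if and only if its index-one cover is smooth. Over $\frac1r(a,r-a,1)$ there is a unique divisor of discrepancy $1/r$. It is given by the weighted blow-up with these weights, called the Kawamata blow-up \cite{Kaw96}.

\smallskip
We will also use Grothendieck's theorem that a complete intersection local ring which is regular in codimension $3$ is factorial \cite[XI, 3.14]{SGA2}.

Let $\pi:Y\to\X$ be a projective resolution of a normal analytic germ $(\X,p)$. Write $\Pic(Y)_p=(R^1\pi_*\OO_Y^*)_p$. If $E_i$ are the germs of the prime exceptional divisors along $\pi^{-1}(p)$, we have the exact sequence
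\begin{equation}\label{E:Pic}
0\to\bigoplus_i\Z E_i\to\Pic(Y)_p\to\Cl(\X,p)\to0.
\end{equation}

\begin{lemma}\label{L:Pic}
Let $\pi:Y\to\X$ be a simultaneous resolution of a terminal family. Then $Y_0\to X_0$ is a resolution, and for every $p\in X_0$ the restriction $\Pic(Y)_p\to\Pic(Y_0)_p$ is an isomorphism.
\end{lemma}
\begin{proof}
The fibers of $\pi$ are connected and $Y_0$ is smooth. So $Y_0$ is irreducible along $\pi^{-1}(p)$, and it is the strict transform of $X_0$. Both $\X$ and $X_0$ have rational singularities. By the exponential sequence, both groups are therefore identified with $H^2(\pi^{-1}(p),\Z)$, compatibly with restriction.
\end{proof}

\section{Exceptional divisors in a family}

\begin{proof}[Proof of Theorem \ref{T:codim}]
We first treat relative dimension $3$. Suppose that $p\in X_0$ is singular, and work with the analytic germ $(\X,p)$.

We claim that $p$ has index one. Otherwise, by (T1) and (T2), a non-trivial element of $\mu_r$ fixes a surface in $\C^4\times\Delta$ through the origin. This surface meets $\{F_t=0\}$ in positive dimension, but meets its special fiber only at the origin. So the nearby fibers of the cover have isolated fixed points. Their images in $X_t$ are singular, by purity of the branch locus, against the assumption.

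Thus $(\X,p)$ is a hypersurface of dimension $4$, smooth outside $p$, and so it is factorial. By (\ref{E:Pic}), the exceptional divisors $E_i$, $i\in I$, form a basis of $\Pic(Y)_p$. None of them lies in $Y_0$. Let $A_j$, $j\in J$, be the exceptional divisors of $Y_0\to X_0$. Since $\pi(E_i)\cap X_0$ has dimension $\dim\pi(E_i)-1\leq1$, we can write
$$E_i|_{Y_0}=\sum_{j\in J}m_{ji}A_j,\qquad m_{ji}\in\Z_{\geq0}.$$
By Lemma \ref{L:Pic}, these divisors form a basis of $\Pic(Y_0)_p$. Comparing with (\ref{E:Pic}) for $Y_0\to X_0$, we see that $(X_0,p)$ is factorial, and that $M=(m_{ji})$ is an invertible square matrix.

Write $I=I_0\sqcup I_1$ according to the dimension of $\pi(E_i)\cap X_0$, and $J=J_0\sqcup J_1$ according to the dimension of $\pi(A_j)$. Clearly $m_{ji}=0$ for $j\in J_1$ and $i\in I_0$, so that
$$M=\begin{pmatrix}M_{00}&M_{01}\\0&M_{11}\end{pmatrix}.$$
The rows of $M_{11}$ are independent, because $M$ is invertible. We show that its columns are independent too. Let $D=\sum_{i\in I_1}d_iE_i$ be such that $D|_{Y_0}$ is supported over $p$. Given $i\in I_1$, pick a point $q\neq p$ of the curve $\pi(E_i)\cap X_0$, close to $p$. The class of $D|_{Y_0}$ in $\Pic(Y_0)_q$ is zero. By Lemma \ref{L:Pic} at $q$, so is the class of $D$ in $\Pic(Y)_q$. By (\ref{E:Pic}) at $q$, the divisor $D$ vanishes near $\pi^{-1}(q)$, hence $d_i=0$.

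It follows that $M_{11}$ and $M_{00}$ are both square and invertible. In particular, no row of $M_{00}$ is zero:
\begin{equation}\label{E:row}
\text{for every $j\in J_0$, there is an $i\in I_0$ with $m_{ji}\geq1$.}
\end{equation}

Now write $K_Y=\pi^*K_\X+\sum a_iE_i$. A general point of $\pi(E_i)$ is a smooth point of $\X$. Hence $a_i\geq1$ for all $i$, and $a_i\geq2$ for $i\in I_0$, since the center then has codimension $3$. By adjunction,
$$a(A_j,X_0)=\sum_i m_{ji}a_i.$$
This is at least $1$ for all $j$, and at least $2$ for $j\in J_0$, by (\ref{E:row}).

Let $A$ be any other divisor over $X_0$ with center $p$. It is exceptional over $Y_0$. Since $(X_0,p)$ is singular and factorial, $\pi^{-1}(p)$ is contained in $\bigcup A_j$. Therefore
$$a(A,X_0)=a(A,Y_0)+\sum_j a(A_j,X_0)\operatorname{ord}_A(A_j)\geq2.$$
So every divisor with center $p$ has discrepancy at least $2$. This contradicts (T3).

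Finally, let the relative dimension be $n>3$. Terminal varieties are smooth in codimension $2$, so suppose that the singular locus of $X_0$ has a component $\Sigma$ of codimension $3$. Near a general point of $\Sigma$, choose a holomorphic map $\ell:\X\to\C^{n-3}$ that is a local isomorphism on $\Sigma$. Take a general value $c=\ell(p)$, $p\in\Sigma$, and set $\X'=\ell^{-1}(c)$, $Y'=\pi^{-1}(\X')$. By the Bertini--Sard theorem, $X'_0$ is terminal, and both $Y'_0$ and $\X'\setminus X'_0$ are smooth. Since $\X$ is Cohen--Macaulay, $\X'$ is flat over $\Delta$. After shrinking around $p$, it is a terminal family of threefolds with smooth general fiber, and $Y'$ is a simultaneous resolution. By the first part, $X'_0$ is smooth at $p$. It is cut out of $X_0$ by a regular sequence, so $X_0$ is smooth at $p$, a contradiction.
\end{proof}

\section{Nodes of even dimension}
For $k=1$, the next lemma is Atiyah's resolution \cite{Ati58}. For $k=2$, the blow-up in it is familiar from the study of cubic fourfolds containing a plane.

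\begin{lemma}\label{L:node}
Let $\X\subset\C^{2k+1}\times\Delta$ be a family of hypersurfaces containing $\Pi\times\Delta$, where $\Pi$ is a linear subspace of dimension $k$. Assume that $X_0$ has an ordinary double point at the origin. Then the blow-up of $\X$ along $\Pi\times\Delta$ is smooth over $\Delta$ at every point over the origin.
\end{lemma}
\begin{proof}
Take coordinates $x_0,\dots,x_k,y_1,\dots,y_k$ with $\Pi=\{x=0\}$, and write the equation as $\sum x_ig_i(x,y,t)$. Its quadratic part at the origin of the special fiber is $Q(x)+B(x,y)$, with $B$ bilinear. On the blow-up of the ambient space we write $x=\rho\xi$, with $[\xi]\in\PP^k$. The strict transform of $\X$ is given by
$$\sum_i\xi_ig_i(\rho\xi,y,t)=0.$$
At a point with $\rho=0$, $y=0$, $t=0$, the differential of this equation along the fiber is $Q(\xi)\,d\rho+B(\xi,dy)$. If it were zero, then $\C\xi\oplus\Pi$ would be an isotropic subspace of dimension $k+1$ for a non-degenerate quadratic form in $2k+1$ variables. There is no such subspace.
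\end{proof}

\begin{proof}[Proof of Theorem \ref{T:four}]
Take coordinates $x_0,x_1,x_2,y_0,y_1,y_2$ on $\PP^5$. Let $\Pi=\{x=0\}$, and let $p\in\Pi$ be the point where only $y_0$ is non-zero. Let $F_0=\sum x_ig_i$, where the $g_i$ are general sextics vanishing at $p$. By Bertini, $X_0=\{F_0=0\}$ is smooth outside $\Pi$. Its singular points on $\Pi$ are the common zeros of the three plane curves $g_i|_\Pi=0$, so $p$ is the only one. It is an ordinary double point, since this is an open condition and holds for $y_0^5(x_0^2+x_1y_1+x_2y_2)$.

In the same way, a general form $F_1$ of degree $7$ vanishing on $\Pi$ defines a smooth fourfold. Let $\X=\{F_0+tF_1=0\}$, over a Zariski neighborhood $C$ of $0$ with no other singular fiber. Let $Y$ be the blow-up along $\Pi\times C$. By Lemma \ref{L:node}, it is smooth over $C$. Since $K_{X_t}=\OO(1)$, property (1) holds.

The fourfold $X_0$ is terminal with ample canonical class, so it is the canonical model of $Y_0$. Any minimal model has a crepant projective morphism onto $X_0$. This morphism is small, because $X_0$ is terminal. It is then an isomorphism, because $X_0$ is locally factorial by Grothendieck's theorem. This gives (2).

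For $n>4$, take the product with $n-4$ curves of genus $2$. The same argument applies.
\end{proof}

\section{Moderate singularities}

\begin{proof}[Proof of Theorem \ref{T:moderate}]
After the base change, the singular points of the generic fiber extend to sections $\sigma_1,\dots,\sigma_N$ of $\X\to C$. Write $\mathbf{x}=(x,y,z)$ and $G(\mathbf{x})=xy+z^r$.

We first find a normal form. The space of first order deformations of $G+w^k$ has the basis $z^iw^j$, with $0\leq i\leq r-2$ and $0\leq j\leq k-2$. The invariant elements are those with $i=0$. By (T2) and equivariant versality, near a moderate point the family is the quotient of $G(\mathbf{x})+P_t(w)=0$, where $P_t$ is monic of degree $k$. By (T4), $P_t$ has simple roots for $t\neq0$. They correspond to the sections through the point. So we have
\begin{equation}\label{E:normal}
\X\simeq\Big\{G(\mathbf{x})+\prod_{i\in I}(w-t_i)=0\Big\}\Big/\mu_r,
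\qquad \sigma_i=\{\mathbf{x}=0,\ w=t_i\},
\end{equation}
where the $t_i$ are distinct holomorphic functions of $t$.

We construct projective birational morphisms
$$\X_N\to\dots\to\X_1\to\X_0=\X$$
with the following two properties, where the strict transforms of the sections keep their names.\\
(a) At a point of $\X_j$ lying on some $\sigma_i$ with $i>j$, the family has the form (\ref{E:normal}), and $I$ is the set of all such $i$.\\
(b) At any other point, $\X_j$ is locally the product of the base with a quotient of $\C^3$ by a finite group.

We have just checked this for $j=0$. The steps are all alike, so we describe the first one. Let $v$ be the divisorial valuation of the Kawamata blow-up at the generic point of $\sigma_1$. By the uniqueness in (T4), it is defined over the function field of $C$. Let $\mathcal{I}_d\subset\OO_\X$ be its valuation ideals, and put $\X_1=\operatorname{Proj}\bigoplus_d\mathcal{I}_d$.

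In the coordinates (\ref{E:normal}), give $x,y,z$ and $\omega=w-t_1$ the weights $a$, $r-a$, $1$ and $r$. On the cover, the associated graded ring is
$$\OO_\Delta[x,y,z,\omega]/(G+c\,\omega),\qquad c=\prod_{i\in I\setminus\{1\}}(t_1-t_i).$$
It has no $\OO_\Delta$-torsion. Where $c\neq0$, we can eliminate $\omega$, and we see that the weight filtration is the one of the Kawamata blow-up. The quotients $\OO_\X/\mathcal{I}_d$ have no $\OO_\Delta$-torsion either, since $v(t)=0$. Hence the two filtrations agree everywhere, up to normalization of the index. In particular, $\bigoplus\mathcal{I}_d$ is finitely generated, and $\X_1$ is locally the weighted blow-up.

Explicitly, this weighted blow-up is the quotient of
\begin{equation}\label{E:Cox}
\Big\{(\mathbf{x},\omega,\rho,t)\ \Big|\ (\mathbf{x},\omega)\neq0,\quad
G(\mathbf{x})+\omega\prod_{i\in I\setminus\{1\}}(\omega\rho+t_1-t_i)=0\Big\}
\end{equation}
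by $\C^*$, acting on $(x,y,z,\omega,\rho)$ with weights $(a,r-a,1,r,-r)$. Here the old functions $G$ and $w-t_1$ pull back to $\rho G$ and $\rho\omega$.

Where $\mathbf{x}\neq0$, we have $dG\neq0$, so (\ref{E:Cox}) is smooth over $\Delta$, whatever the values of the $t_i$ are. The action preserves $t$ and has finite stabilizers. Taking a slice and linearizing the stabilizer, we obtain (b) at these points.

Where $\omega\neq0$, we can set $\omega=1$, and we are left with
$$\Big\{G(\mathbf{x})+\prod_{i\in I\setminus\{1\}}(\rho+t_1-t_i)=0\Big\}\Big/\mu_r.$$
In the coordinate $w=\rho+t_1$, this is (\ref{E:normal}) with the index $1$ removed. Its points with $\mathbf{x}=0$ are exactly those of the remaining sections. This proves (a) and (b) for $\X_1$.

At the end, (b) holds at every point of $\X_N$. By Artin approximation, $\X_N\to C$ is then \'etale locally a product. We apply a projective resolution that commutes with smooth morphisms \cite[Theorem 3.36]{Kol07}. The result is \'etale locally the product of $C$ with a resolution of a fiber, hence it is smooth over $C$.
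\end{proof}

\begin{remark*}
For $r=2$, the link with Brieskorn's theorem can be seen directly. After blowing up the vertex of $\C^3/\mu_2$, equation (\ref{E:normal}) becomes $\rho\,G+\prod(w-t_i)=0$. This is a deformation of transversal $A_{k-1}$ singularities along the conic $\rho=G=0$.
\end{remark*}

\section{Vanishing cycles and flips}
Fix a local coordinate $t$ at $0\in C$, and let $\phi_t$ be the vanishing cycle functor. We say that a variety $\mathcal{Z}$ dominating $C$ \emph{has no vanishing cycles} if $\phi_t(\IC_{\mathcal{Z}})=0$, with rational coefficients.

\begin{lemma}\label{L:IC}
Let $g:\mathcal{Z}'\to\mathcal{Z}$ be a projective birational morphism over $C$.\\
(1) If $\mathcal{Z}'$ has no vanishing cycles, then neither does $\mathcal{Z}$.\\
(2) The converse holds if $\dim\mathcal{Z}=4$, the fiber $Z'_0$ has finitely many singular points, the exceptional locus of $g$ has dimension at most $2$, and the fibers of $g$ have dimension at most $1$.
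\end{lemma}
\begin{proof}
The functor $\phi_t$ commutes with proper direct images. By the decomposition theorem \cite{BBD82}, $\IC_{\mathcal{Z}}$ is a direct summand of $\mathbf{R}g_*\IC_{\mathcal{Z}'}$, which gives (1). In case (2), $g$ is small in the sense of Goresky--MacPherson, so $\mathbf{R}g_*\IC_{\mathcal{Z}'}=\IC_{\mathcal{Z}}$. Hence $\mathbf{R}g_*\phi_t(\IC_{\mathcal{Z}'})=0$. The complex $\phi_t(\IC_{\mathcal{Z}'})$ is supported on the singular points of $Z'_0$, a finite set, so it is zero.
\end{proof}

\begin{prop}\label{P:MMP}
Let $Y\to C$ be a smooth projective family of threefolds of general type. Then its relative canonical model has no vanishing cycles.
\end{prop}
\begin{proof}
By \cite{BCHM}, there is a finite sequence of divisorial contractions and flips over $C$, from $Y$ to a relative minimal model. The latter has a birational morphism to the relative canonical model. By Lemma \ref{L:IC}(1), it is enough to show that every model in the sequence has terminal fibers and no vanishing cycles. The first property is well known, see \cite{KM92}; we recall the argument, since we also need the dimension of the flipped locus.

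Let $\mathcal{W}\dashrightarrow\mathcal{W}^+$ be one step, with contraction $\mathcal{W}\to\mathcal{Z}$, and assume both properties for $\mathcal{W}$. A fiber $W_s$ is numerically trivial over $C$, so the step is also $(K+W_s)$-negative. Since $(Y,Y_s)$ is plt, so is $(\mathcal{W}^+,W^+_s)$, and $W^+_s$ is normal.

We claim that $W_s\dashrightarrow W_s^+$ extracts no divisor. For a divisorial contraction, the image of the exceptional divisor dominates $C$ and has dimension at most $2$, which gives the claim. For a flip, suppose that a surface $B\subset W_s^+$ lies in the flipped locus. Both $\mathcal{W}^+$ and $W_s^+$ are smooth at the generic point of $B$. The divisor $E$ obtained by blowing up $B$ has $a(E,\mathcal{W}^+,W^+_s)=0$. Discrepancies increase strictly over the flipped locus \cite[Lemma 3.38]{KM98}, so $a(E,Y,Y_s)<0$. This is impossible, because $Y$ and $Y_s$ are smooth and $E\neq Y_s$.

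On a common resolution, the pullback of $K_{\mathcal{W}}$ exceeds that of $K_{\mathcal{W}^+}$ by an effective divisor. By the negativity lemma, its support contains the preimage of the exceptional locus of $\mathcal{W}\to\mathcal{Z}$. Restricting to the strict transform of $W_s$, we see that discrepancies do not decrease from $W_s$ to $W^+_s$, and that they increase for contracted divisors. With the claim, this shows that $W^+_s$ is terminal. In particular, it has finitely many singular points.

By Lemma \ref{L:IC}(1), $\mathcal{Z}$ has no vanishing cycles. This settles the divisorial case. For a flip, the claim shows that the fibers of $\mathcal{W}^+\to\mathcal{Z}$ have dimension at most $1$, and we conclude by Lemma \ref{L:IC}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lefschetz}]
Assume (3). By (T1) and (T4), all singular points of $X_0$ are moderate. After shrinking $C$, Theorem \ref{T:moderate} gives (2). Clearly (2) implies (1).

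Assume (1). The hypotheses are preserved by base change, so we may assume that $\X$ itself has a smooth model $Y$. Since $\X$ has canonical singularities and $K_\X$ is relatively ample, it is the relative canonical model of $Y$. By Proposition \ref{P:MMP}, it has no vanishing cycles.

Suppose that $p\in X_0$ is singular of index one. Then $p$ is an ordinary double point. The nearby fibers are Gorenstein near $p$, hence smooth by (T4). So $\X$ is locally $\{xy+zw=t^e\}$, for some $e\geq1$. The monodromy of the polynomial $xy+zw-t^e$ does not have the eigenvalue $1$, so this hypersurface is a rational homology manifold. Therefore $\IC_\X=\Q_\X[4]$ near $p$. The Milnor fiber of $t$ at $p$ has the homotopy type of $S^3$, so $\phi_t(\IC_\X)\neq0$. This contradiction proves (3).
\end{proof}

\begin{remark*}
The argument is local on $\X$. It applies also when the vanishing sphere is homologous to zero in $X_t$, so that the monodromy on cohomology is trivial.
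\end{remark*}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{C:VZ}]
Suppose that the expression is not positive. We claim that there is a finite cover $C'\to C$, whose ramification indices over each $p\notin S$ are divisible by $e_p$, and such that the preimage $U'$ of $C\setminus S$ has $\chi(U')\geq0$. If the orbifold $(C\setminus S,\{e_p\})$ has a finite \'etale cover by a curve, we take that cover. Otherwise, it is $\PP^1$ with at most two orbifold points, and we take $u\mapsto u^m$ for a sufficiently divisible $m$.

The monodromy on the singular points of the general fiber is now unramified over $U'$. It becomes trivial on a finite \'etale cover $U''$, and $\chi(U'')\geq0$. By Theorem \ref{T:moderate}, the family has a smooth model over $U''$. By \cite[Theorem 0.1]{VZ01}, a smooth projective family of varieties of general type over an elliptic curve, or over $\PP^1$ minus at most two points, is birationally isotrivial. This is a contradiction.
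\end{proof}

\begin{proof}[Proof of Corollary \ref{C:monodromy}]
Let $\iota$ act on $\PP^7$, with coordinates $x_0,\dots,x_4,y_1,y_2,y_3$, by $y\mapsto-y$. The invariant quadratic forms are $q(x)+q'(y)$. Let $p$ be the point where only $x_0$ is non-zero. Choose general invariant quadrics $Q_2,Q_3,Q_4$ through $p$, and a general invariant quadric $Q_1$ that is singular at $p$. Both linear systems have $p$ as their only base point.

By Bertini, $W=\{Q_2=Q_3=Q_4=0\}$ is a smooth fourfold, and $V_0=W\cap\{Q_1=0\}$ is smooth outside $p$. On $T_pW$ there are coordinates $w,y_1,y_2,y_3$, with $w$ invariant, and $Q_1$ restricts to a non-degenerate form $cw^2+q'(y)$. So $p$ is an ordinary double point of $V_0$, and its image in $V_0/\iota$ is (\ref{E:moderate}) with $r=k=2$. The threefold $V_0$ misses $\{x=0\}$ and meets $\{y=0\}$ in a finite set. Hence the other singular points of $V_0/\iota$ are of type $\frac12(1,1,1)$.

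Let $Q_0$ be a general invariant quadric, and put
$$V_t=W\cap\{Q_1+t^2Q_0=0\},\qquad X_t=V_t/\iota.$$
For small $t\neq0$, $V_t$ is a smooth Calabi--Yau threefold on which $\iota$ has $16$ isolated fixed points. So $X_t$ is terminal, $K_{X_t}$ has order $2$, and $V_t$ is its canonical cover. Theorem \ref{T:moderate} gives a simultaneous resolution $Y$ of this family, after a finite base change. Its fibers have Kodaira dimension zero, and $X_t$ is a minimal model of $Y_t$.

The $V_t$ are quadric sections of $W$, and $V_0$ has a single node. By Lefschetz theory, the vanishing cycles of this linear system are conjugate up to sign, and they span $H_3(V_t,\Q)\neq0$, since $H_3(W,\Q)=0$. So the vanishing cycle of $p$ is non-zero. By the Picard--Lefschetz formula, the monodromy around $t=0$ is a positive power of the transvection in this cycle. It has infinite order, and this remains so after any finite base change.
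\end{proof}

\end{document}
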